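\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cnd}{Cnd}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\mo}{mod}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newcommand{\oInt}{\overline{\Int}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\trho}{\widetilde{\rho}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\vph}{\varphi}
\newcommand{\vep}{\varepsilon}
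\newcommand{\oti}{\otimes}

\begin{document}

\title[Endomorphisms of hyperfinite factors]
{A short proof of the Masuda--Tomatsu theorem on endomorphisms
of hyperfinite factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L10; Secondary 46L37, 46L40}

\begin{abstract}
Masuda and Tomatsu described the approximately inner and the centrally
trivial endomorphisms of a hyperfinite factor in terms of their canonical
extensions. We prove their theorem for all types and all ranks at once, by
two computations in finite dimensional subalgebras invariant under a modular
group. The automorphism case, due to Kawahigashi, Sutherland and Takesaki,
is not assumed.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to give a short proof of the characterization of approximately
inner and centrally trivial endomorphisms of hyperfinite factors found by
T.~Masuda and R.~Tomatsu \cite{MT}.

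For automorphisms, these two properties underlie the classification of group
actions begun by A.~Connes \cite{C2}. He announced in \cite{C4} that an
automorphism of a hyperfinite factor is approximately inner exactly when it
acts trivially on the flow of weights, and centrally trivial exactly when it
is an inner perturbation of an extended modular automorphism. Y.~Kawahigashi,
C.~E.~Sutherland and M.~Takesaki supplied the proof \cite{KST}. M.~Izumi
\cite{Iz} then defined Connes--Takesaki modules and modular endomorphisms for
endomorphisms of finite index, and Masuda and Tomatsu obtained the following
result \cite[Theorems 3.15, 4.12]{MT}. We prove it as Theorems \ref{thm:app}
and \ref{thm:cent}; the definitions are recalled before those statements.

\begin{mthm}[Masuda--Tomatsu]
For every hyperfinite factor $M$ with separable predual,
\begin{enumerate}
\item
$\oInt_r(M)=\{\rho\in\End(M)_{\rm CT}\mid
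\mo(\rho)=\theta_{\log(r/d(\rho))}\}$ for all $r>0$,
\item
$\Cnd(M)=\End(M)_{\rm m}$.
\end{enumerate}
\end{mthm}

The proof in \cite{MT} goes type by type. It uses the theorem of \cite{KST},
Popa's results on approximately inner and centrally free subfactors
\cite{Po}, discrete decompositions and Rohlin towers. The closest later work
is that of K.~Shimada \cite{Sh}. For type III factors he generalized (1) to
approximate unitary equivalence of two endomorphisms, and reproved (2) for
automorphisms. His method is independent of the subtype. It rests on a
disintegration of the core and on the theory of Rohlin flows.

We work instead with an increasing sequence of finite dimensional subalgebras
$F_n$ invariant under the modular group of one state $\vph$. For (1), the
condition on $\mo(\rho)$ says that the eigenvalue counting functions of
certain density matrices in $F_n$ are asymptotically in the ratio $r:1$.
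Pairing the eigenvalues produces the required partial isometries, and a
non-integer $r$ is handled by rounding. For (2), we round the logarithms of
the eigenvalues of $\vph$ to a grid, and average $\rho(u)u^*$ over the
unitaries commuting with the rounded density. As the grid is translated,
these averages fit together into a non-zero intertwiner on the core.

The one deep result we quote is the classification of injective factors
\cite{C3,Kr,H2}, on which \cite{KST} and \cite{MT} also depend. It serves
only to produce the $F_n$. An input of this strength is to be expected,
since by \cite{C5} statement (1) implies the uniqueness of the injective
factor of type III$_1$. Otherwise we need standard modular theory and basic
properties of the index. We use no result of \cite{KST,MT,Po,Sh}, no Rohlin
property and no cohomology vanishing.

Several ideas are borrowed. The functional $\widehat\psi$ and Lemma
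\ref{lem:lip} are due to U.~Haagerup and E.~St{\o}rmer \cite{HS}, and for
$r=1$ Lemma \ref{lem:match} follows from their theorem on unitary orbits of
states. Spreading a partial isometry along matrix units is classical;
Shimada does this in the core, whereas we do it in $M$. Averaging
$\rho(u)u^*$ is the usual argument for the hyperfinite II$_1$ factor
(cf.\ \cite{C2}). Lemma \ref{lem:intertwiner} is in the spirit of the
relative bicentralizer theorems \cite{Po,Mar,Zh}, which we do not use.
The first step of Lemma \ref{lem:inner} is modelled on
\cite[Proposition 3.4]{Iz}, and the final reduction to irreducible
endomorphisms is as in \cite{MT}.

\section{Finite dimensional subalgebras of hyperfinite factors}

Throughout, $M$ is a hyperfinite factor with separable predual, subalgebras
and endomorphisms are unital, and $\omega$ is a free ultrafilter on
$\mathbb N$. For $\psi\in M_*$ and $a,b\in M$ we write
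$(a\psi b)(x)=\psi(bxa)$. If a bounded sequence $(a^\nu)$ tends to $0$
strongly, then $a^\nu\psi$ and $\psi(a^\nu)^*$ tend to $0$ in norm.
A bounded sequence $(x^\nu)$ in a von Neumann algebra is \emph{centralizing}
if $\|[x^\nu,\psi]\|\to0$ for all normal $\psi$, and
\emph{$\omega$-centralizing} if this holds along $\omega$. In either case
$[x^\nu,a]\to0$ strongly$*$, in the same sense, for every $a$ in the algebra.

\subsection{Invariant subalgebras}

We use the classification in the following form
\cite{C3,Kr,H2}, \cite[Chapters XIII, XVIII]{Ta}:
\emph{$M$ is the von Neumann algebra of the tail equivalence relation on a
product $\Omega=\prod_n\Omega_n$ of finite sets, with a quasi-invariant
probability measure $\mu_0$.}
The next consequence goes back to Connes \cite{C1} (see also
\cite[Theorem 3.3]{Re}). We include its proof.

\begin{prop}\label{prop:F}
There exist a faithful normal state $\vph$ on $M$ and $\sigma^\vph$-invariant
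finite dimensional subalgebras $F_1\subset F_2\subset\cdots$ with weakly dense
union, such that the centralizer $M_\vph$ contains a maximal abelian
subalgebra of $M$.
\end{prop}

\begin{proof}
The substitutions of one initial word of length $n$ for another are the
matrix units of a subalgebra $B_n$, and $\bigcup_nB_n$ is dense in $M$.
A probability measure equivalent to $\mu_0$ defines a faithful normal state
whose centralizer contains the maximal abelian subalgebra $L^\infty(\Omega)$.
A substitution with constant Radon--Nikodym derivative is an eigenoperator
of its modular group.

Start with $n_1=1$. Given $n_k$ and $\mu_{k-1}\sim\mu_0$, write
$\mu_{k-1}=\sum_y\delta_y\oti f_y\kappa$, where $y$ runs over the words of
length $n_k$, $\kappa$ is the marginal on the remaining coordinates, and
$f_y>0$. Define $\mu_k$ by replacing each $f_y$ with its conditional
expectation given the coordinates in $(n_k,n_{k+1}]$. By martingale
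convergence, we can take $n_{k+1}$ so large that
$\|\mu_k-\mu_{k-1}\|<2^{-k}$, and that $|\log(d\mu_k/d\mu_{k-1})|<2^{-k}$
off a set of $\mu_0$-measure at most $2^{-k}$.

Let $F_k$ be spanned by those substitutions of words of length $n_{k+1}$
which alter only the first $n_k$ letters. Then
$B_{n_k}\subset F_k\subset B_{n_{k+1}}$, and these substitutions have constant
derivatives for $\mu_k$. Those spanning $F_1,\dots,F_{k-1}$ keep their
constant derivatives, because a relation $f_{y'}=cf_y$ survives conditioning.
The norm limit of $(\mu_k)$ is equivalent to $\mu_0$ by the Borel--Cantelli
lemma, and it defines $\vph$.
\end{proof}

We fix $\vph$ and $(F_n)$ from now on. Let $G\subset M$ be any
$\sigma^\vph$-invariant finite dimensional subalgebra, $E_G$ the
$\vph$-preserving expectation onto $G$, and $\Tr$ the trace of $G$ with value
$1$ on minimal projections. A functional $\psi=\psi\circ E_G$ equals
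$D_\psi(\Tr\circ E_G)$ for a unique \emph{density} $D_\psi\in G$, and
$\|\psi\|=\Tr|D_\psi|$. We write matrix units of $G$ as $(e_{ij})_{i\sim j}$,
where $i\sim j$ means that $i$ and $j$ belong to the same simple summand, and
we call them \emph{adapted} if they diagonalize $D_\vph$. In that case
\begin{equation}\label{eq:adapted}
D_\vph=\sum_i\exp(\lambda_i)e_{ii},\qquad
\sigma_t^\vph(e_{ij})=e^{\mathrm it(\lambda_i-\lambda_j)}e_{ij},
\qquad\text{where }\lambda_i=\log\vph(e_{ii}).
\end{equation}

Put $E_n=E_{F_n}$. By the Hahn--Banach theorem, the functionals $x\vph$ with
$x\in\bigcup_nF_n$ are norm dense in $M_*$. Hence $\psi\circ E_n\to\psi$ in
norm for all $\psi\in M_*$. For the same reason, a bounded sequence
$x^n\in F_n'\cap M$ with $\|[x^n,\vph]\|\to0$ is centralizing.

\subsection{The core}

Let $\tM=M\rtimes_{\sigma^\vph}\R$ be the core, $Z$ its center, $\theta$ the
dual action, and $\tau$ the canonical trace. Thus
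$\tau\circ\theta_s=e^{-s}\tau$, and $\theta$ is ergodic on $Z$.
Haagerup's construction \cite{H1,Te} gives a positive linear map
$\psi\mapsto h_\psi$ from $M_*$ into the $\tau$-measurable operators such that
\begin{equation}\label{eq:L1}
h_{a\psi b}=ah_\psi b,\qquad \theta_s(h_\psi)=e^{-s}h_\psi,\qquad
\tau\big(1_{(t,\infty)}(|h_\psi|)\big)=\|\psi\|/t\quad(t>0).
\end{equation}
If $\psi$ is positive and faithful, its dual weight is $\tau(h_\psi\,\cdot\,)$,
and the $h_\psi^{\mathrm it}$ are the canonical unitaries implementing
$\sigma^\psi$. Following \cite{HS}, for $\psi\in M_*^+$ we put
\[
q_\psi=1_{(1,\infty)}(h_\psi),\qquad
\widehat\psi(z)=\tau(zq_\psi)\quad(z\in Z).
\]
Note that $\widehat\psi(1)=\psi(1)$.

\begin{lem}[Haagerup--St{\o}rmer]\label{lem:lip}
For $\psi,\chi\in M_*^+$, we have
$\|\widehat\psi-\widehat\chi\|\le\|\psi-\chi\|$.
\end{lem}

\begin{proof}
If $\psi\le\chi$, then $h_\psi\le h_\chi$ forces $q_\psi\wedge(1-q_\chi)=0$,
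so $q_\psi\precsim q_\chi$. Thus $\widehat\psi\le\widehat\chi$, and both norms
equal $\chi(1)-\psi(1)$. In general, compare $\psi$ and $\chi$ with
$\psi+(\chi-\psi)_+=\chi+(\chi-\psi)_-$.
\end{proof}

\subsection{Pairing of eigenvalues}

\begin{lem}\label{lem:match}
Let $r>0$ and $m=\lceil r\rceil$. Let $e\in F_k\cap M_\vph$ be a projection
and $\psi=e\vph$. Suppose that $\chi\in M_*^+$ satisfies
$\widehat\chi=r\widehat\psi$. Then for every $\vep>0$ there are projections
$p_1,\dots,p_m\le e$ in $M_\vph$, with $p_l=e$ for $l\le r$, and elements
$w_l\in Mp_l$ such that
\[
\sum_lw_lw_l^*\le1,\qquad
\Big\|\chi-\sum_lw_l\vph w_l^*\Big\|<\vep,\qquad
\sum_l\vph(p_l)<\chi(1)+\vep.
\]
\end{lem}

\begin{proof}
Choose $n_0\ge k$ so that $\chi'=\chi\circ E_{n_0}$ satisfies
$\|\chi'-\chi\|<\vep/3$. Let $n\ge n_0$, and take densities in $F_n$.
For $\eta\in\{\psi,\chi'\}$ and a minimal central projection $c\in F_n$,
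let $N_\eta(c,s)$ be the number of eigenvalues of the matrix $cD_\eta$ that
exceed $s$. Put
\[
\gamma_n=\sum_c\int_0^\infty|N_{\chi'}(c,s)-rN_\psi(c,s)|\,ds.
\]

\noindent\textbf{Step I.} \emph{We have $\gamma_n<\vep/3$ for some $n$.}

The operator $H_n=h_{\Tr\circ E_n}$ commutes with $F_n$, and
$h_\eta=D_\eta H_n$. If $f\in F_n$ is a minimal projection, then
$f(\Tr\circ E_n)$ is a state, so \eqref{eq:L1} gives
$\tau(f1_{(0,s)}(H_n^{-1}))=s$. That is, the distribution of $H_n^{-1}$ under
$\tau(f\,\cdot\,)$ is Lebesgue measure. Writing $D_\eta=\sum_ja_jf_j$ with
orthogonal minimal projections $f_j$, we have
$q_\eta=\sum_jf_j1_{(0,a_j)}(H_n^{-1})$. Hence, for bounded Borel $g$,
\[
\tau\big(c\,g(H_n^{-1})q_\eta\big)=\int_0^\infty g(s)N_\eta(c,s)\,ds.
\]
Let $g_c$ be the sign of $N_{\chi'}(c,\cdot)-rN_\psi(c,\cdot)$, and put
$z_n=\sum_cc\,g_c(H_n^{-1})$. Then
$\gamma_n=\tau(z_n(q_{\chi'}-rq_\psi))$.
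The contraction $z_n$ commutes with $F_n$ and with $h_\vph=D_\vph H_n$, so a
$\sigma$-weak cluster point $z$ of $(z_n)$ lies in $Z$. Since $q_{\chi'}$ and
$q_\psi$ have finite trace, Lemma \ref{lem:lip} gives
\[
\liminf_n\gamma_n\le\tau(z(q_{\chi'}-rq_\psi))
=\widehat{\chi'}(z)-\widehat\chi(z)<\vep/3.
\]

\noindent\textbf{Step II.} \emph{Rounding and pairing.}

Fix such an $n$, and write $\langle t\rangle=\lfloor t+1/2\rfloor$. The
integers $m_j=\langle rj\rangle-\langle r(j-1)\rangle$ belong to
$\{\lfloor r\rfloor,m\}$. For each $c$, write $ce=\sum_{j\ge1}f_j^c$ with
minimal projections $f_j^c\in F_n$ commuting with $D_\vph$, numbered in
decreasing order of the eigenvalues of $D_\vph$. Put
\[
p_l=\sum_c\ \sum_{j:\,m_j\ge l}f_j^c\qquad(1\le l\le m).
\]
Then $p_l\in M_\vph$, and $p_l=e$ for $l\le r$.

The functionals $\Psi=\diag(p_1\vph,\dots,p_m\vph)$ and
$\diag(\chi',0,\dots,0)$ on $M_m(M)$ have densities in $M_m(F_n)$. In the
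summand $c$, the density of $\Psi$ repeats the $j$-th eigenvalue of $cD_\psi$
exactly $m_j$ times. Its counting function is therefore
$\langle rN_\psi\rangle$. Since $N_{\chi'}$ is integer valued,
\[
|N_{\chi'}-\langle rN_\psi\rangle|\le2|N_{\chi'}-rN_\psi|.
\]
If two positive matrices are diagonal with decreasing entries, their distance
in trace norm equals the $L^1$-distance of their counting functions. So some
unitary $u\in M_m(F_n)$ satisfies
\[
\|u\Psi u^*-\diag(\chi,0,\dots,0)\|\le2\gamma_n+\|\chi'-\chi\|<\vep.
\]
Put $w_l=u_{1l}p_l$. Then $\sum_lw_lw_l^*\le1$. The other two inequalities
follow by taking the $(1,1)$-entry and by evaluating at $1$.
\end{proof}

\section{Canonical extensions and approximate innerness}

\subsection{Canonical extensions}

Let $\End(M)_0$ be the set of normal endomorphisms of finite index. For
$\rho\in\End(M)_0$, let $E_\rho\colon M\to\rho(M)$ be the minimal expectation,
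$d(\rho)^2$ its index, and $\phi_\rho=\rho^{-1}\circ E_\rho$. Izumi's
\emph{canonical extension} \cite{Iz} is the endomorphism $\trho$ of $\tM$
which extends $\rho$ and satisfies
\[
\trho(h_\psi^{\mathrm it})=h_\chi^{\mathrm it},\qquad
\chi=d(\rho)\,\psi\circ\phi_\rho,
\]
for all faithful $\psi\in M_*^+$. It commutes with $\theta$. As
$\chi\circ\rho=d(\rho)\psi$, the same relation holds for the dual weights and
$\trho$, whence $\tau\circ\trho=d(\rho)\tau$. One writes
$\rho\in\End(M)_{\rm CT}$ if $\trho(Z)=Z$, and then $\mo(\rho)=\trho|_Z$.

For $r>0$ and $\psi\in M_*$, we put
\[
\trho_r=\trho\circ\theta_{\log(d(\rho)/r)},\qquad
\rho_r(\psi)=r\,\psi\circ\phi_\rho.
\]
Then $\trho_r$ extends to the $\tau$-measurable operators, and
\begin{equation}\label{eq:rho-r}
\tau\circ\trho_r=r\tau,\qquad
\trho_r(h_\psi)=h_{\rho_r(\psi)},\qquad
\rho_r(a\psi b)=\rho(a)\rho_r(\psi)\rho(b).
\end{equation}
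The middle identity holds for all $\psi\in M_*$ by linearity.

\begin{defn}[{\cite[Definition 2.4]{MT}}]\label{defn:app}
Let $r>0$ and $m=\lceil r\rceil$. The set $\oInt_r(M)$ of \emph{approximately
inner endomorphisms of rank $r$} consists of those $\rho\in\End(M)_0$ that
admit sequences of partial isometries $v_1^\nu,\dots,v_m^\nu\in M$ such that
$v_l^\nu$ is an isometry for $l\le r$, $\sum_lv_l^\nu(v_l^\nu)^*=1$, and
\[
\lim_{\nu\to\infty}\|v_l^\nu\psi-\rho_r(\psi)v_l^\nu\|=0
\qquad(\psi\in M_*,\ 1\le l\le m).
\]
\end{defn}

The next lemma gives the easy half of both parts of the Main Theorem.
Its limits may be taken either as $\nu\to\infty$ or along $\omega$.

\begin{lem}\label{lem:lift}
Let $(v^\nu)$ be a bounded sequence in $M$ with
$\|v^\nu\psi-\rho_r(\psi)v^\nu\|\to0$ for all $\psi\in M_*$. Then
$\|v^\nu y-\trho_r(y)v^\nu\|_1\to0$ for all $y\in L^1(\tM,\tau)$.
\end{lem}

\begin{proof}
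Put $\partial_\nu(y)=v^\nu y-\trho_r(y)v^\nu$, so that
$\partial_\nu(yy')=\partial_\nu(y)y'+\trho_r(y)\partial_\nu(y')$.
The $\tau$-measurable $y$ with $\partial_\nu(y)\to0$ in measure thus form a
unital algebra, closed under inverses and uniform limits. It contains every
$h_\psi$ by \eqref{eq:L1} and \eqref{eq:rho-r}. Hence it contains
$(1+h_\vph)^{-1}$, and so $g(h_\vph)$ for $g\in C_c(0,\infty)$. Multiplying by
$h_{x\vph}=xh_\vph$, we see that it contains
\[
y=xf(h_\vph)\qquad(x\in M,\ f\in C_c(0,\infty)).
\]
For such $y$, both the operator norm of $\partial_\nu(y)$ and the trace of its
support are bounded in $\nu$. Hence $\|\partial_\nu(y)\|_1\to0$.
These $y$ are total in $L^1(\tM,\tau)$: if $a\in\tM$ annihilates them, then
$\tau(xh_\vph^{\mathrm it}f(h_\vph)a)=0$ for all $x,t,f$, so $f(h_\vph)a=0$
for all $f$, and $a=0$. Finally, the maps $\partial_\nu$ are uniformly bounded
on $L^1(\tM,\tau)$.
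\end{proof}

\subsection{Connes--Takesaki modules and approximate innerness}

\begin{thm}\label{thm:app}
For $\rho\in\End(M)_0$ and $r>0$, the following are equivalent:
\begin{enumerate}
\item $\rho\in\oInt_r(M)$;
\item $\rho\in\End(M)_{\rm CT}$ and $\mo(\rho)=\theta_{\log(r/d(\rho))}$,
that is, $\trho_r|_Z=\id$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of $(2)\Rightarrow(1)$]
By \eqref{eq:rho-r}, for $\psi\in M_*^+$ and $z\in Z$ we have
\begin{equation}\label{eq:ratio}
\widehat{\rho_r(\psi)}(z)=\tau(z\trho_r(q_\psi))
=\tau(\trho_r(zq_\psi))=r\widehat\psi(z).
\end{equation}
The elements $P_l,W_l,v_l$ below, $1\le l\le m=\lceil r\rceil$, depend on an
integer $k$ which will tend to infinity.

\smallskip
\noindent\textbf{Step I.} \emph{An approximate solution.}

Let $(e_{ij})$ be adapted matrix units of $F_k$. Select one index in each
simple summand, and let $\bar\imath$ be the selected index with
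$\bar\imath\sim i$. With
$c_i=\vph(e_{ii})/\vph(e_{\bar\imath\bar\imath})$, we have
\begin{equation}\label{eq:spread}
\vph=\sum_ic_i\,e_{i\bar\imath}\,(e_{\bar\imath\bar\imath}\vph)\,
e_{\bar\imath i},\qquad
e_{\bar\imath i}\,\vph\,e_{j\bar\jmath}
=\delta_{ij}c_i\,e_{\bar\imath\bar\imath}\vph.
\end{equation}
For each selected index $b$, \eqref{eq:ratio} allows us to apply Lemma
\ref{lem:match} with $e=e_{bb}$, $\chi=\rho_r(e_{bb}\vph)$ and
$\vep=(k\sum_ic_i)^{-1}$. Call the resulting elements $p_l^b$ and $w_l^b$,
and put
\[
P_l=\sum_ie_{i\bar\imath}\,p_l^{\bar\imath}\,e_{\bar\imath i},\qquad
W_l=\sum_i\rho(e_{i\bar\imath})\,w_l^{\bar\imath}\,e_{\bar\imath i}.
\]
Then $P_l$ is a projection in $F_k'\cap M_\vph$, equal to $1$ for $l\le r$.
Moreover $W_l=W_lP_l$, $\sum_lW_lW_l^*\le1$, and $W_lx=\rho(x)W_l$ for
$x\in F_k$. By \eqref{eq:spread} and \eqref{eq:rho-r},
\[
\rho_r(\vph)-\sum_lW_l\vph W_l^*
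=\sum_ic_i\,\rho(e_{i\bar\imath})
\Big(\rho_r(e_{\bar\imath\bar\imath}\vph)
-\sum_lw_l^{\bar\imath}\vph(w_l^{\bar\imath})^*\Big)\rho(e_{\bar\imath i}),
\]
and this has norm less than $1/k$. Multiply on the left by $\rho(x)$, with
$x\in\bigcup_nF_n$ fixed. By the density of the functionals $x\vph$, we get
\begin{equation}\label{eq:conv}
\lim_{k\to\infty}\Big\|\rho_r(\psi)-\sum_lW_l\psi W_l^*\Big\|=0
\qquad(\psi\in M_*).
\end{equation}
In particular $\sum_l\vph(W_l^*W_l)\to r$. Since $W_l^*W_l\le P_l$ and
$\sum_l\vph(P_l)=\sum_{i,l}c_i\vph(p_l^{\bar\imath})<r+1/k$, we also get
\begin{equation}\label{eq:defect}
\lim_{k\to\infty}\sum_l\vph(P_l-W_l^*W_l)=0.
\end{equation}

\noindent\textbf{Step II.} \emph{Correction to partial isometries.}

We may assume that $P=\diag(P_1,\dots,P_m)$ is equivalent to
$\diag(1,0,\dots,0)$ in $M_m(M)$. Indeed, if $M$ has a tracial state $\tr$,
then $h_{\tr}$ is affiliated with $Z$, so $\rho_r(\tr)=\tr$, $r=1$ and $P=1$.
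If $M$ is infinite, it suffices that $P_1$ be infinite. Should it be finite,
add to it an infinite projection $p\le1-P_1$ with $\vph(p)<1/k$. Then
\eqref{eq:defect} still holds, and each $P_l$ still forms a centralizing
sequence as $k\to\infty$.

Thus the set $\mathcal V$ of rows $v=(v_1,\dots,v_m)$ over $M$ with $vv^*=1$
and $v^*v=P$ contains some $v_0$. Let $W=(W_1,\dots,W_m)$. The Russo--Dye
theorem, applied to the contraction $v_0^*W\in PM_m(M)P$, shows that $W$ lies
in the closed convex hull of $\mathcal V$. So some $v\in\mathcal V$ satisfies
$\re\sum_l\vph(W_l^*v_l)\ge\sum_l\vph(W_l^*W_l)-1/k$, and hence
\[
\sum_l\vph\big((v_l-W_l)^*(v_l-W_l)\big)
\le\sum_l\vph(P_l-W_l^*W_l)+\frac2k.
\]
By \eqref{eq:defect}, $v_l-W_l\to0$ strongly, so \eqref{eq:conv} holds with
$v_l$ in place of $W_l$. Multiplying on the right by $v_j$, we obtain
$\|\rho_r(\psi)v_j-v_j\psi P_j\|\to0$. Finally
$v_j\psi P_j-v_j\psi=v_j[\psi,P_j]\to0$ in norm. The $v_j$ therefore satisfy
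Definition \ref{defn:app}.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(2)$]
By Lemma \ref{lem:lift}, $\sum_lv_l^\nu y(v_l^\nu)^*\to\trho_r(y)$ in $L^1$
for all $y\in L^1(\tM,\tau)$. Hence $\trho_r(zy)=z\trho_r(y)$ for $z\in Z$.
Now let $y$ increase to $1$.
\end{proof}

\section{Central triviality}

\subsection{Modular endomorphisms}

\begin{defn}[{\cite[Definition 4.1]{MT}, \cite[Definition 3.1]{Iz}}]
Let $\rho\in\End(M)_0$. It is \emph{centrally trivial}, written
$\rho\in\Cnd(M)$, if $\rho(x^\nu)-x^\nu\to0$ strongly$*$ along $\omega$ for
every $\omega$-centralizing sequence $(x^\nu)$ in $M$. It is \emph{modular},
written $\rho\in\End(M)_{\rm m}$, if $\trho=\sum_iS_i(\cdot)S_i^*$ for
finitely many isometries $S_i\in\tM$ with $\sum_iS_iS_i^*=1$.
\end{defn}

\begin{lem}\label{lem:easy}
Every modular endomorphism is centrally trivial.
\end{lem}

\begin{proof}
Lemma \ref{lem:lift}, for the identity endomorphism and $r=1$, shows that an
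$\omega$-centralizing sequence $(x^\nu)$ in $M$ is $\omega$-centralizing in
$\tM$. Hence $\rho(x^\nu)-x^\nu=\sum_i[S_i,x^\nu]S_i^*\to0$ strongly$*$.
\end{proof}

The rest of the paper proves the converse.

\begin{thm}\label{thm:cent}
We have $\Cnd(M)=\End(M)_{\rm m}$.
\end{thm}

\subsection{Construction of an intertwiner}

Let $\rho\in\End(M)_0$, $\chi=d(\rho)\,\vph\circ\phi_\rho$ and
$\mM=M\oti B(L^2(\R))$. For $\psi\in\{\vph,\chi\}$, let
$\Pi_\psi\colon\tM\to\mM$ be the regular representation, which sends $x\in M$
to the function $t\mapsto\sigma_{-t}^\psi(x)$ and $h_\psi^{\mathrm it}$ to
translation by $t$. Then $\Pi_\chi=\Ad U\circ\Pi_\vph$, where $U$ is the
function $t\mapsto[D\chi:D\vph]_{-t}$. Also
$(\rho\oti\id)\circ\Pi_\vph=\Pi_\chi\circ\trho$, because
$\rho\circ\sigma_t^\vph=\sigma_t^\chi\circ\rho$.
We identify $\tM$ with $\Pi_\vph(\tM)$, so that
\begin{equation}\label{eq:U}
(\rho\oti\id)(y)=U\trho(y)U^*\qquad(y\in\tM).
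\end{equation}

Next we apply the Fourier transform on $L^2(\R)$. In the new variable $s$,
let $Q$ be multiplication by $s$, and define $T_\gamma\in\mM$ by
$(T_\gamma\xi)(s)=\xi(s-\gamma)$. Then $U$ commutes with every $T_\gamma$, and
$h_\vph^{\mathrm it}=1\oti e^{\mathrm itQ}$. An element $x\in M\subset\tM$ with
$\sigma_t^\vph(x)=e^{\mathrm it\gamma}x$ acts as $(x\oti1)T_\gamma$.

\begin{lem}\label{lem:average}
Let $G\subset M$ be a $\sigma^\vph$-invariant finite dimensional subalgebra,
and let $\delta>0$. Suppose that $\re\vph(\rho(u)u^*)\ge1/2$ for all unitaries
$u\in G$ with $\|[u,\vph]\|\le2\delta$. Then there is a contraction
$W\in M\oti L^\infty(\R)$ such that
\[
(\rho\oti\id)(x)W=Wx\quad(x\in G\subset\tM),\qquad
\frac1\delta\int_0^\delta\re\vph(W(s))\,ds\ge\frac12.
\]
\end{lem}

\begin{proof}
Take $e_{ij}$ and $\lambda_i$ as in \eqref{eq:adapted}. For $s\in\R$, put
\[
C_i(s)=\{j\sim i\mid s+\lambda_j-\lambda_i\in[0,\delta)\},\qquad
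W(s)=\sum_i\frac1{|C_i(s)|}\sum_{j\in C_i(s)}\rho(e_{ij})e_{ji},
\]
omitting those $i$ for which $C_i(s)$ is empty. The $i$-th term is a
contraction in $\rho(e_{ii})Me_{ii}$, so $\|W(s)\|\le1$. For $k\sim i$ and
$\gamma=\lambda_k-\lambda_i$, we have $C_i(s-\gamma)=C_k(s)$, and therefore
\[
\rho(e_{ki})W(s-\gamma)=W(s)e_{ki}.
\]
This says that $(\rho(e_{ki})\oti1)T_\gamma W=W(e_{ki}\oti1)T_\gamma$, which
is the first assertion.

For $t\in[0,\delta)$, let $s_i(t)\in[0,\delta)$ be the remainder of
$\lambda_i+t$ modulo $\delta$. Let $G_t$ be the commutant in $G$ of the
rounded density
\[
D^t=\sum_i\exp(\lambda_i-s_i(t))e_{ii}.
\]
Since $\Tr|D_\vph-D^t|\le\delta$, every unitary $u\in G_t$ satisfies
$\|[u,\vph]\|\le2\delta$. The simple summand of $G_t$ containing $e_{ii}$ has
index set $C_i(s_i(t))$. Integrating over the unitary group of $G_t$ with the
Schur orthogonality relations, we obtain
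\[
\int_{U(G_t)}\rho(u)u^*\,du=\sum_iW(s_i(t))e_{ii}.
\]
The value of $\re\vph$ on the left side is at least $1/2$. Each map $s_i$
preserves Lebesgue measure on $[0,\delta)$, so the mean over $t$ of the right
side is $\delta^{-1}\int_0^\delta W(s)\,ds$.
\end{proof}

\begin{lem}\label{lem:intertwiner}
If $\rho\in\Cnd(M)$, then the space
\[
X=\{V\in\mM\mid\trho(y)V=Vy\ \text{for all}\ y\in\tM\}
\]
is non-zero.
\end{lem}

\begin{proof}
There are $k$ and $\delta>0$ such that $\re\vph(\rho(u)u^*)\ge1/2$ for all
unitaries $u\in F_k'\cap M$ with $\|[u,\vph]\|\le2\delta$. Otherwise,
counterexamples for $\delta=1/k$ would form a centralizing sequence. This
would contradict central triviality, since
\[
|\vph(\rho(u)u^*)-1|
\le\|[u,\vph]\|+\vph\big(|\rho(u)-u|^2\big)^{1/2}.
\]

Apply Lemma \ref{lem:average} to the increasing algebras $G_n=F_k'\cap F_n$,
$n\ge k$, and take a $\sigma$-weak cluster point $W\in M\oti L^\infty(\R)$.
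The integral inequality gives $W\ne0$, and $(\rho\oti\id)(x)W=Wx$ for all
$x\in\bigcup_nG_n$.

Let $(f_{ab})$ be adapted matrix units of $F_k$. Since $G_n$ contains the
center of $F_k$, there are indices $a\sim b$ with
\[
W_0=(\rho(f_{ba})\oti1)W(f_{bb}\oti1)\ne0.
\]
Put $e=f_{bb}\in M_\vph$, so that $W_0=(\rho\oti\id)(e)W_0e$. The relation
$(\rho\oti\id)(y)W_0=W_0y$ holds for $y=h_\vph^{\mathrm it}$, as
$W_0\in M\oti L^\infty(\R)$. It holds for $y\in G_n$, as such $y$ commute with
$F_k\oti1$. Since $eG_n=eF_ne$, it holds for all $y\in e\tM e$.

As $M$ is a factor, there are partial isometries $t_0=e,t_1,\dots$ in
$M\subset\tM$ with $t_l^*t_l\le e$ and $\sum_lt_lt_l^*=1$. Put
$W_1=\sum_l(\rho\oti\id)(t_l)W_0t_l^*$. Then $W_1e=W_0\ne0$, and for
$y\in\tM$,
\[
(\rho\oti\id)(y)W_1
=\sum_{j,l}(\rho\oti\id)(t_j)\,W_0\,(t_j^*yt_l)\,t_l^*=W_1y.
\]
By \eqref{eq:U}, $U^*W_1\in X$.
\end{proof}

\subsection{Innerness of the canonical extension}

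By Takesaki duality \cite[Chapter X]{Ta}, $\mM$ is generated by $\tM$ and the
$T_s$, and $\Ad T_s|_{\tM}=\theta_s$. The flow
$\beta_t=\sigma_t^\vph\oti\Ad e^{-\mathrm itQ}$ satisfies
\[
\mM^\beta=\tM,\qquad\beta_t(T_s)=e^{-\mathrm ist}T_s.
\]
We also have $\tM'\cap\mM=Z$. Indeed, if $A\subset M_\vph$ is maximal abelian
in $M$, then $A\oti L^\infty(\R)\subset\tM$ is maximal abelian in $\mM$.

We shall use the Pimsner--Popa description of the index \cite{PP,BDH}:
\emph{the inverse of the index of a faithful normal conditional expectation
$E$ between factors is the largest $\lambda\ge0$ for which $E-\lambda\id$ is
completely positive.}

\begin{lem}\label{lem:inner}
If $\rho\in\End(M)_0$ is irreducible and $X\ne0$, then $\rho$ is modular.
\end{lem}

\begin{proof}
By \eqref{eq:U}, $\trho(\tM)$ and the $T_s$ generate
$U^*(\rho\oti\id)(\mM)U$. Irreducibility thus gives
\begin{equation}\label{eq:irr}
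\trho(\tM)'\cap\{T_s\mid s\in\R\}'\cap\mM=\C.
\end{equation}
The space $X$ is $\sigma$-weakly closed, and is stable under polar
decomposition, $\Ad T_s$ and $\beta_t$. Moreover $XZ\subset X$ and
$X^*X\subset\tM'\cap\mM=Z$. The left support of $X$ belongs to the algebra
\eqref{eq:irr}, so it equals $1$.

\smallskip
\noindent\textbf{Step I.}
\emph{There are isometries $V_i\in X$ with $\sum_iV_iV_i^*=1$.}

Take a maximal family $(V_i)$ of isometries in $X$ with orthogonal ranges,
a priori possibly empty, and put $p=\sum_iV_iV_i^*$. The initial projections
of the partial isometries in $(1-p)X$ lie in $Z$. Their supremum is not $1$,
for otherwise we could patch them along a partition of unity in $Z$ to get a
further isometry. Hence $(1-p)\trho(z)X=(1-p)Xz=0$ for some non-zero
projection $z\in Z$, and so $\trho(z)=p\trho(z)=\sum_iV_izV_i^*$.
By ergodicity, $1=\sum_n\theta_{s_n}(z_n)$ for some $s_n\in\R$ and projections
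$z_n\le z$ in $Z$. Replacing $V_i$ with $\sum_nT_{s_n}V_iz_nT_{s_n}^*$ gives
the required family.

\smallskip
\noindent\textbf{Step II.}
\emph{For some $r$, the endomorphism $\trho_r$ is implemented by $r$
isometries in $\tM$.}

Put $b_t=\sum_i\beta_t(V_i)V_i^*\in\trho(\tM)'\cap\mM$. For $V\in X$, the
elements $V_i^*V\in Z$ are fixed by $\beta$, so $b_tV=\beta_t(V)$. This
property determines $b_t$, and $\beta_t$ commutes with $\Ad T_s$. Hence $b_t$
commutes with every $T_s$, and is a scalar by \eqref{eq:irr}. Thus there is
$s\in\R$ with $\beta_t(V)=e^{\mathrm ist}V$ for all $V\in X$ and $t\in\R$.

The isometries $S_i=V_iT_s$ then lie in $\mM^\beta=\tM$, and
\[
\sum_iS_iyS_i^*=\trho(\theta_s(y))=\trho_r(y)\quad(y\in\tM),
\qquad\text{where }r=e^{-s}d(\rho).
\]
Since $\tau\circ\trho_r=r\tau$, the number of the $S_i$ is finite and equal
to $r$.

\smallskip
\noindent\textbf{Step III.} \emph{We have $r=d(\rho)$.}

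As $E_\rho$ commutes with $\sigma^\chi$, the map
$\tE=\Pi_\chi^{-1}\circ(E_\rho\oti\id)\circ\Pi_\chi$ is a conditional
expectation of $\tM$ onto $\trho(\tM)=\trho_r(\tM)$ extending $E_\rho$.
So $\tE-\lambda\id$ is completely positive if and only if
$E_\rho-\lambda\id$ is, that is, if and only if $\lambda\le d(\rho)^{-2}$.

On the other hand, $\tE$ preserves the dual weight of $\chi$ and fixes each
$h_\chi^{\mathrm it}$, so it preserves $\tau$. The matrix units $S_iS_j^*$
identify $\tM$ with $\trho_r(\tM)\oti M_r(\C)$, and the $\tau$-preserving
expectation with $\id\oti\tr$, where $\tr$ is the normalized trace. For this
map the largest admissible $\lambda$ is $r^{-2}$. Hence $r=d(\rho)$, and
$\trho=\trho_r$ is implemented by the $S_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cent}]
By Lemma \ref{lem:easy}, it remains to show that every $\rho\in\Cnd(M)$ is
modular.

Suppose first that $M$ is infinite. Then $\rho=\sum_jw_j\pi_j(\cdot)w_j^*$
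for finitely many irreducible $\pi_j\in\End(M)_0$ and isometries $w_j\in M$
with $\sum_jw_jw_j^*=1$. Each $\pi_j=w_j^*\rho(\cdot)w_j$ is centrally
trivial, hence modular by Lemmas \ref{lem:intertwiner} and \ref{lem:inner}.
The standard additivity formula for minimal expectations \cite{Hi,Lo},
\[
d(\rho)\phi_\rho=\sum_jd(\pi_j)\phi_{\pi_j}(w_j^*\,\cdot\,w_j),
\]
gives $\trho=\sum_jw_j\widetilde{\pi}_j(\cdot)w_j^*$. So $\rho$ is modular.

If $M$ is finite, consider $\rho\oti\id$ on $M\oti B(\ell^2)$. Up to a
strong$*$ null sequence, an $\omega$-centralizing sequence there has the form
$(x^\nu\oti1)$, where its $(1,1)$-entry $(x^\nu)$ is $\omega$-centralizing in
$M$. Hence $\rho\oti\id$ is centrally trivial, and so modular. The isometries
implementing its canonical extension $\trho\oti\id$ commute with
$1\oti B(\ell^2)$. They therefore lie in $\tM\oti1$ and implement $\trho$.
\end{proof}

\begin{rem}
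The closing remark of \cite{MT} asks about endomorphisms of infinite index.
Let $\rho$ be irreducible and centrally trivial, and assume only that there
is a faithful normal conditional expectation $E$ onto $\rho(M)$. Define
$\trho$ with $\rho^{-1}\circ E$ in place of $\phi_\rho$ and $1$ in place of
$d(\rho)$. The proofs of Lemmas \ref{lem:average} and \ref{lem:intertwiner},
and Steps I and II of Lemma \ref{lem:inner}, apply unchanged. Step III then
shows that $E$ has index $r^2$. Such an endomorphism therefore has finite
index automatically, and is modular.
\end{rem}

\end{document}
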